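\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Term}{\textnormal{\textsc{Term}}}
\newcommand{\Div}{\textnormal{\textsc{Div}}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\outp}{\mathsf{out}}
\newcommand{\start}{\mathit{start}}

\title{The complexity of termination for fragments of CHR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of termination for the single-headed and the range-restricted fragments of CHR with unification and without function symbols, both with and without a propagation history. Gabbrielli, Mauro, Meo and Sneyers proved that the existence of a terminating computation is decidable for single-headed programs. We show that this problem is EXPTIME-complete, as is the existence of an infinite computation. We also lower their bound on repetitions from $2^{\Theta(w^2(u+w))}$ to the optimal $(u+w)^{\Theta(w)}$, for $u$ constants and arity $w$. For range-restricted programs, the existence of an infinite computation is 2EXPSPACE-complete under both semantics; with a history, even its decidability had been left open. The existence of a terminating computation for these programs is Ackermann-complete without a history and undecidable with one. Hence a conjecture of the same authors on weak encodings of Turing machines is true, and becomes false when a history is added.
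\end{abstract}

\section{Introduction}

Constraint Handling Rules (CHR) \citep{Fru98} is a language whose programs rewrite a multiset of atoms by means of guarded rules. The atoms communicate through a store of built-in constraints. We consider CHR($C$), the dialect in which terms are variables or constants and the only built-in is equality. This dialect is Turing complete \citep{Sne08,DGM12}.

\citet{GMMS10} found two restrictions of CHR($C$) for which a termination property becomes decidable. Their main theorem concerns single-headed programs. It says that, if a goal has a terminating computation, then it has one in which no branch contains more than
\[
L=\frac{2^{w(u+w)(w+3)}-1}{2^{w(u+w)}-1}
\]
variants of the same atom, where $u$ is the number of constants and $w$ the maximal arity. The bound becomes $2^rL$ when there are $r$ propagation rules and a propagation history is kept. The existence of a terminating computation is therefore decidable, although a search through these computations takes nondeterministic doubly exponential time. Their other result is that the existence of an infinite computation is decidable for range-restricted programs, provided that no history is kept. They left open the case with a history, and conjectured that range-restricted programs do not admit even a weak termination preserving encoding of Turing machines.

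In this paper we give the exact complexity of both questions, for both fragments and both semantics. Our main result, in Section~\ref{sec:sh}, is that both questions are EXPTIME-complete for single-headed programs, and NP-complete for each fixed arity $w\ge3$. Moreover $L$ can be replaced by $3(3w(u+w))^w$, which is optimal up to a constant factor in the exponent, and $2^r$ can be replaced by $r+1$. The proof describes all the finite computations of a program by a grammar of exponential size.

In Section~\ref{sec:rr} we show that the existence of an infinite computation is 2EXPSPACE-complete for range-restricted programs, with or without a history. The idea is to fire propagation rules as early as possible. The history can then be forgotten, and what remains is a Petri net whose transitions produce a number of tokens given by a polynomial in the current marking. For terminating computations the history does matter: the problem is Ackermann-complete without it and undecidable with it. This settles the conjecture.

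\section{Syntax and semantics}\label{sec:sem}

We use the setting of \citet{GMMS10}. A \emph{term} is a variable or a constant. A \emph{built-in constraint} is a conjunction of equations between terms, interpreted on the Herbrand universe of a signature with at least two constants. We identify equivalent constraints and write $\false$ for an unsatisfiable one. An \emph{atom} is an expression $p(t_1,\dots,t_k)$, where $p$ is a user-defined predicate. A \emph{goal} is a finite multiset of atoms and equations. A \emph{program} is a finite list of rules
\[
H_1\setminus H_2\Longleftrightarrow g\mid K .
\]
The head $H_1,H_2$ is a non-empty list of atoms, the guard $g$ is a built-in constraint and the body $K$ is a goal. If $H_1$ is empty we have a \emph{simplification} rule, written $H_2\Longleftrightarrow g\mid K$. If $H_2$ is empty we have a \emph{propagation} rule, written $H_1\Longrightarrow g\mid K$.

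As usual, heads are matched modulo the built-in store. So we can move all matching conditions into the guard and quantify away the guard's local variables. In the upper bounds we therefore assume that the arguments in a head are pairwise distinct variables, and that the guard mentions no other variable.

\medskip\noindent
{\bf CHR dialects.}
A program is \emph{range-restricted} if in each rule every variable occurs in the head. It is \emph{single-headed}, or a CHR$_1$($C$) program, if each head is a single atom.

\medskip\noindent
{\bf Operational semantics of CHR.}
A configuration $\langle G,S,B,T\rangle$ consists of a goal $G$, a store $S$ of atoms with unique identifiers, a built-in store $B$ and a history $T$. An \emph{instance} is a rule together with a tuple of distinct elements of $S$ having the predicates listed in its head. It determines a substitution $\theta$ for the head variables, and it is \emph{enabled} if $B\models g\theta$. The \emph{theoretical semantics} $\omega_t$ \citep{DSGH04} has three kinds of steps.
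\begin{description}
\item[Solve] removes an equation from $G$ and conjoins it to $B$.
\item[Introduce] moves an atom from $G$ to $S$ and gives it a new identifier.
\item[Apply] takes an enabled instance which is not in $T$ and adds it to $T$. It removes from $S$ the atoms matched by $H_2$ and adds $K\theta$ to $G$, using fresh names for the variables which are not in the head.
\end{description}
The \emph{abstract semantics} $\omega_o$ is obtained by omitting $T$. The history never blocks an instance which removes an atom, so the two semantics agree on programs without propagation rules.

A computation for $G$ starts from $\langle G,\emptyset,\true,\emptyset\rangle$. A configuration is \emph{final} if $B=\false$, or if its goal is empty and no Apply step is possible. Computations stop at final configurations, and those which reach one are \emph{terminating}.

\medskip\noindent
{\bf Decision problems.}
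Given a program $P$ and a goal $G$, the problem \Term{} asks whether $G$ has a terminating computation in $P$, and \Div{} asks whether it has an infinite one. We write $n$ for the size of $(P,G)$, $u$ for the number of its constants, $w\geq1$ for a bound on the arities, and $r$ for the number of propagation rules. Hardness refers to polynomial-time reductions, except that Ackermann-hardness refers to primitive recursive ones and $\Sigma^0_1$-hardness to computable ones.

\section{Range-restricted CHR($C$)}\label{sec:rr}

In this section we first bound the length of witnesses of divergence in a class of nets, adapting the induction of \citet{Rac78}. Then we translate range-restricted programs into these nets.

Let $(a)_j=a(a-1)\cdots(a-j+1)$, with $(a)_0=1$. For $k\in\N^d$, the \emph{monomial} $m_k$ is the function $m_k(x)=\prod_i (x(i))_{k(i)}$, and its degree is $\sum_i k(i)$. We also evaluate monomials on $\N_\infty=\N\cup\{\infty\}$, where $(\infty)_j=\infty$ for $j\geq1$, $0\cdot\infty=0$, and $\infty$ absorbs every summand and every positive factor. Monomials are monotone, and
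\begin{equation}\label{eq:mon}
m_k(x)>0 \text{ iff } x\geq k,\quad\text{and in that case } m_k(x)\geq x(i)\text{ whenever }k(i)>0 .
\end{equation}

\begin{definition}[Polynomial net]
A \emph{polynomial net of order} $d\geq2$ is a finite set of transitions $t=(\pre_t,f_t)$. Here $\pre_t\in\{0,\dots,d\}^d$, and each of the $d$ components of $f_t$ is a sum of at most $2^d$ monomials of degree at most $d$, with repetitions allowed. The \emph{effect} of $t$ at $x\in\N_\infty^d$ is $e_t(x)=f_t(x)-\pre_t$. If $x\geq\pre_t$, then $t$ is enabled at $x$ and leads to $x+e_t(x)$.
\end{definition}

\begin{definition}[Lasso]
A \emph{lasso} of length $b$ from $x_0$ is a run $x_0\xrightarrow{t_0}\cdots\xrightarrow{t_{b-1}}x_b$ such that $\sum_{a\leq i<b}e_{t_i}(x_i)\geq0$ for some $a<b$. The part from $x_a$ to $x_b$ is its \emph{loop}.
\end{definition}

The inequality is required in all coordinates, including the infinite ones. By monotonicity, the transitions of a lasso from $x$ form a lasso from each $x'\geq x$. Since $x_b\geq x_a$, the loop can be repeated, so every vector on a lasso has a lasso. With Dickson's lemma, it follows that a vector in $\N^d$ has an infinite run iff it has a lasso.

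The first lemma says that large values can stand in for infinite ones.

\begin{lemma}\label{lem:large}
Suppose that $y$ has a lasso of length at most $\ell$. Let $x$ agree with $y$ where $y$ is finite, and be at least $2d\ell$ elsewhere. Then the same transitions form a lasso from $x$.
\end{lemma}

\begin{proof}
Put $M=2d\ell$, and let $y_i$ and $x_i$ be the vectors reached after $i$ steps. We show by induction that $x_i$ agrees with $y_i$ where $y_i$ is finite, and is at least $M-di$ elsewhere.

Assume this for some $i<\ell$. Since $M-di\geq d$, the same transitions are enabled at $x_i$ and $y_i$, and by \eqref{eq:mon} the same monomials are positive. A monomial which is finite at $y_i$ either vanishes or involves only finite coordinates, so it has the same value at $x_i$. A monomial which is infinite at $y_i$ is at least $M-di$ at $x_i$, by \eqref{eq:mon}. Hence each entry of $e_{t_i}(x_i)$ equals the corresponding entry of $e_{t_i}(y_i)$ if the latter is finite, and is at least $M-d(i+1)\geq d\ell$ otherwise. As all entries of effects are at least $-d$, the claim follows for $i+1$.

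Now consider one coordinate of the sum over the loop. If all its terms are finite in the run from $y$, the sum is unchanged. Otherwise, in the run from $x$, one term is at least $d\ell$ and the others are at least $-d$. In both cases the sum is non-negative.
\end{proof}

For the second lemma we use a theorem of \citet{Pap81}. If a system of $p$ linear equations in $q$ unknowns has integer coefficients and right-hand sides of absolute value at most $a$, and has a solution in $\N^q$, then it has one with entries at most $q(pa)^{2p+1}$.

\begin{lemma}\label{lem:walk}
Consider a directed multigraph with at most $Q$ vertices and with edge weights in $(\{-W,\dots,W\}\cup\{\infty\})^d$, where $W\geq1$. If a non-empty closed walk has total weight $\geq0$, then there is such a walk, through the same vertices, of length $(2dQW)^{O(d)}$.
\end{lemma}

\begin{proof}
Let $J$ be the set of coordinates in which the walk has infinite weight, and decompose the walk into simple cycles. Choose a non-empty family $F$ of at most $Q+d$ of these cycles which covers a spanning tree of the walk and has infinite weight in each coordinate of $J$.

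Outside $J$ the weights of the cycles are finite and take at most $(2QW+1)^d$ values $c$. The cycles not in $F$ give a solution in natural numbers of
\[
\mathrm{weight}(F)+\textstyle\sum_c\lambda_c\,c\geq0\qquad\text{(in the coordinates outside $J$).}
\]
After adding slack variables, Papadimitriou's theorem gives a solution with $\sum_c\lambda_c\leq(2dQW)^{O(d)}$. Take $F$ together with $\lambda_c$ copies of a cycle of weight $c$, for each $c$. This multigraph is connected and has equal in- and out-degrees. An Euler tour of it is the required walk.
\end{proof}

\begin{lemma}\label{lem:lasso}
In a polynomial net of order $d$, every vector which has a lasso has one of length at most $2^{d^{O(d)}}$.
\end{lemma}

\begin{proof}
We construct increasing bounds $\ell_k$ which are valid for vectors with at most $k$ finite coordinates, starting from $\ell_{-1}=1$. Let $x$ have $k$ finite coordinates and fix a lasso from $x$. Put $M=2d\ell_{k-1}$. Call a vector \emph{small} if it is finite in the same coordinates as $x$ and its finite entries are below $M$. There are at most $Q=M^d$ small vectors, and the finite entries of the effects at them have absolute value at most $W=(2M)^d$.

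If all the vectors on the lasso are small, consider the transition graph on the small vectors, weighted by effects. The loop can be repeated forever, and the vectors at the ends of its repetitions are non-decreasing. So either some repetition leaves the small vectors, or some repetition is a closed walk of weight $\geq0$ in this graph. In the second case Lemma~\ref{lem:walk} gives a short closed walk, reachable from $x$ in fewer than $Q$ steps. This is a lasso of length at most $Q+(2dQW)^{O(d)}$.

In all other cases some lasso from $x$ contains a vector which is not small; this cannot happen for $k=0$. Let $z$ be the first such vector. By deleting cycles we can reach $z$ from $x$ in at most $Q$ steps. The vector $z$ is infinite wherever $x$ is, and is at least $M$ in some further coordinate. Let $z'$ be $z$ with that coordinate set to $\infty$. Since $z$ has a lasso, so does $z'$, and by induction $z'$ has one of length at most $\ell_{k-1}$. By Lemma~\ref{lem:large} so does $z$. Hence $x$ has a lasso of length at most $Q+\ell_{k-1}$.

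We can thus take $\ell_k=(2d\ell_{k-1})^{cd^2}$ for an absolute constant $c$, which gives $\log\ell_d\leq d^{O(d)}$.
\end{proof}

\noindent
{\bf From programs to nets.}
Let $P$ be range-restricted. All the terms in a computation for $G$ belong to the set $U$ of constants of $P$ and $G$ and variables of $G$; we may assume $U\neq\emptyset$. Our nets have three kinds of coordinates.
\begin{itemize}
\item For each atom or equation over $U$, a \emph{goal coordinate} counts its occurrences in the goal.
\item For each atom over $U$, a \emph{store coordinate} counts its occurrences in $S$.
\item For each equation over $U$, two \emph{flags} record whether $B$ entails it: one is set to $1$ if it does, the other if it does not.
\end{itemize}
For each satisfiable $B$ we have a transition for each Introduce step, each Apply step whose guard is entailed by $B$, and each Solve step which does not fail. Identifiers are ignored. The transition consumes the flags of $B$, produces those of the new built-in store, and updates the counts in the obvious way; atoms matched by $H_1$ are consumed and produced again. This gives an ordinary Petri net $\mathcal N_o$, whose runs are the $\omega_o$-computations without failure. The next lemma deals with $\omega_t$.

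\begin{lemma}\label{lem:net}
Under either semantics, there is a polynomial net of order $n^{O(w)}$ which has an infinite run from the initial vector iff $G$ has an infinite computation in $P$. It is computable in time $2^{n^{O(1)}}$. Its monomials involve only store coordinates, and these increase by at most one in each step.
\end{lemma}

\begin{proof}
For $\omega_o$ take $\mathcal N_o$. For $\omega_t$, call a step \emph{proper} if it is not the application of a propagation rule. Call a computation \emph{eager} if, after each proper step, it applies all the enabled propagation instances which are not yet in the history. There are finitely many of these, and applying them changes neither $S$ nor $B$.

We claim that if there is an infinite computation $\delta$, then there is an infinite eager one. By the last remark, $\delta$ has infinitely many proper steps. We perform the same proper steps eagerly and maintain the following invariant: the two computations have the same $S$ and $B$; the eager history contains that of $\delta$; and the eager goal is the goal of $\delta$ plus the bodies of the instances in the difference of the two histories. A propagation step of $\delta$ applies an enabled instance, which is already in the eager history, so it preserves the invariant. A proper step of $\delta$ can be copied, because the eager goal is larger and the history does not block proper steps. This step and the propagations which follow it also preserve the invariant. The claim follows.

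For a vector $y$ of store coordinates, let $\Phi_B(y)$ be the multiset sum of the bodies of all the propagation instances enabled under $B$. A tuple of atoms with multiplicity vector $k$ can be selected from the store in exactly $m_k(y)$ ways. Therefore
\[
\Phi_B(y)=\sum m_k(y)\cdot K\theta ,
\]
where the sum ranges over the propagation rules and the tuples of atoms over $U$ which match their heads with $B\models g\theta$.

Since $B$ only grows, just before each proper step of an eager computation a propagation instance on stored atoms is in the history iff it is enabled. So the propagations which follow that step add to the goal
\begin{itemize}
\item $\Phi_{B'}(y)-\Phi_B(y)$, after a Solve step from $B$ to $B'$;
\item $\Phi_B(y+1_a)-\Phi_B(y)$, after the introduction of the atom $a$;
\item nothing, after a proper Apply step.
\end{itemize}
The first expression is a sum of monomials because $B'\models B$, and the second because $(v+1)_j-(v)_j=j\,(v)_{j-1}$. Delete the propagation transitions from $\mathcal N_o$, and add these expressions to the outputs of the other transitions. The runs of the resulting net are the eager computations without failure. It has $n^{O(w)}$ coordinates, degrees at most $n$, and $n^{O(n)}$ monomials in each component. After padding with unused coordinates it has order $n^{O(w)}$.
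\end{proof}

\noindent
{\bf Complexity of divergence.}
We can now treat \Div{}. The lower bound is the construction of \citet{Lip76}, made succinct by passing the recursion level as a parameter, as \citet{BMTZ20} did for another model.

\begin{theorem}\label{thm:rrdiv}
Under both $\omega_o$ and $\omega_t$, \Div{} is 2EXPSPACE-complete for range-restricted CHR($C$). For each fixed bound on the arity it is EXPSPACE-complete.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Take the net of Lemma~\ref{lem:net}, of order $d=n^{O(w)}$. By Lemma~\ref{lem:lasso} it suffices to guess a lasso of length at most $\ell=2^{d^{O(d)}}$ step by step, remembering the current vector and the start of the loop. Store coordinates stay at most $\ell$, so goal coordinates grow by at most $(2\ell)^d$ per step. Hence space $d^{O(d)}$ suffices. This is doubly exponential in general and exponential for fixed $w$. Savitch's theorem removes the nondeterminism.

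\emph{Lower bounds.} Let $b_i=2^{2^i}$. A Turing machine working in space $s$ can be simulated by a counter machine with counters bounded by $2^{O(s)}$ \citep{FMR68}. Thus the following problem is 2EXPSPACE-hard. We are given $m$ in unary and a deterministic counter machine which, started on zero counters, halts without exceeding $b_H$, where $H=2^m-1$. We are asked whether it accepts.

A \emph{level} $i\in\{0,\dots,H\}$ is written in binary on $m$ arguments. A \emph{counter} $c$ is a name followed by a level, and its value is the number of atoms ${\tt t}(c)$. In the following rules {\tt S} and {\tt D} are tuples of $m+1$ variables. The pair $({\tt I},{\tt J})$ ranges over the $m$ patterns $((\bar X,0,1,\dots,1),(\bar X,1,0,\dots,0))$, which together express ${\tt J}={\tt I}+1$.
\begin{verbatim}
 r1 @ mv(0,S,D), t(S), t(S)     <=> t(D), t(D), done(0)
 r2 @ mv(J,S,D), t(y,I)         <=> t(y',I), loop(J,S,D)
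 r3 @ loop(J,S,D), t(z,I), t(S) <=> t(z',I), t(D), loop(J,S,D)
 r4 @ loop(J,S,D)               <=> mv(I,(z',I),(z,I)), wait(J,S,D)
 r5 @ wait(J,S,D), done(I)      <=> mv(J,S,D)
 r6 @ mv(J,S,D)                 <=> mv(I,(y',I),(y,I)), exit(J)
 r7 @ exit(J), done(I)          <=> done(J)
\end{verbatim}
We also use a tuple of constants $\star$ as an inexhaustible source: we add copies of {\tt r1} and {\tt r3} in which {\tt S} is $\star$ and the atoms {\tt t(S)} are omitted. There are no equations or propagation rules, so computations amount to multiset rewriting of the goal and the store taken together.

Call level $i$ \emph{ready} if $(y,i)$ and $(z,i)$ have value $b_i$, while $(y',i)$ and $(z',i)$ have value $0$. Consider a state consisting of ${\tt mv}(j,c,c')$, some {\tt t}-atoms, and atoms which can fire only together with some ${\tt done}(j')$, $j'\geq j$. Assume that the levels below $j$ are ready, and that $c\neq c'$ are counters of level at least $j$, except that $c$ may be $\star$. We claim that:
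\begin{itemize}
\item every execution either blocks or \emph{returns}, that is, produces ${\tt done}(j)$, after finitely many steps;
\item on return, the call has been replaced by ${\tt done}(j)$, exactly $b_j$ tokens have moved from $c$ to $c'$, and nothing else has changed;
\item some execution returns iff $c=\star$ or $c$ has value at least $b_j$.
\end{itemize}
This is clear for $j=0$. Let $j=i+1$. After {\tt r2}, rule {\tt r3} fires at most $b_i$ times. By induction, the call made by {\tt r4} can return iff {\tt r3} fired exactly $b_i$ times, and it then restores $(z,i)$ and $(z',i)$. Likewise {\tt r2} fires at most $b_i$ times. The call made by {\tt r6} can return iff {\tt r2} fired exactly $b_i$ times, and it then restores $(y,i)$ and $(y',i)$. A returning execution thus moves $b_i^2=b_j$ tokens, and the claim follows.

The main program is sequential. It makes a call by producing an {\tt mv}-atom and a control atom which waits for the corresponding {\tt done}. For $i=0,\dots,H$ it calls ${\tt mv}(i,\star,(y,i))$ and ${\tt mv}(i,\star,(z,i))$, carrying $i$ in the control atom and incrementing it with the patterns above. Next it calls ${\tt mv}(H,\star,(x',H))$ for each counter $x$ of the machine. From now on the values of $(x,H)$ and $(x',H)$ add up to $b_H$. An increment or decrement moves one token between them. A zero test calls ${\tt mv}(H,(x',H),(x,H))$ and then ${\tt mv}(H,(x,H),(x',H))$, and so can succeed iff $x=0$. A conditional jump chooses nondeterministically between a decrement and a zero test. On acceptance the program enters the loop {\tt acc <=> acc}.

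Each execution follows the run of the machine unless it blocks. So there is an infinite computation iff the machine accepts. The program is range-restricted and has polynomial size. If we take $H=m$ instead, the counter machine problem is EXPSPACE-hard and only polynomially many ground atoms and rules are needed. This gives a program of arity zero.
\end{proof}

\noindent
{\bf Terminating computations.}
For \Term{} the two semantics differ. We use two facts about Petri nets. Reachability of a dead marking is polynomially equivalent to reachability \citep{CEP95}, and reachability is Ackermann-complete \citep{LS19,CO21,Ler21}.

\begin{theorem}\label{thm:rrterm}
For range-restricted CHR($C$), \Term{} is Ackermann-complete under $\omega_o$ and $\Sigma^0_1$-complete under $\omega_t$. Both lower bounds hold for arity zero. The second holds for a fixed program with at most two atoms in each head.
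\end{theorem}

\begin{proof}
For $\omega_o$, add to $\mathcal N_o$ a transition for each failing Solve step, which consumes the flags and produces none. The reachable dead markings are then the images of the reachable final configurations. Conversely, take a Petri net and add a marked place which every transition consumes and restores. Its transitions are then simplification rules of arity zero. The initial marking, read as a goal, has a terminating computation iff a dead marking is reachable.

For $\omega_t$, membership in $\Sigma^0_1$ is clear. Let $Z\subseteq\N$ be $\Sigma^0_1$-complete. Every recursively enumerable set is Diophantine \citep{Mat93}. Introducing unknowns for subterms, we obtain a finite system of equations in $x_0,\dots,x_m$ which has a solution in $\N$ with $x_0=v$ iff $v\in Z$, and whose sides are sums of terms $1$, $x_i$ and $x_ix_j$. For $1\leq i\leq m$ and for each equation $e$ take the rules
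\[
g_i\Longleftrightarrow g_i,a_i,a'_i\qquad g_i\Longleftrightarrow\true\qquad
l_e,r_e\Longleftrightarrow\true\qquad l_e\Longleftrightarrow l_e\qquad r_e\Longleftrightarrow r_e .
\]
For each summand $x_i$ on the left of $e$ add a rule $a_i\Longrightarrow l_e$. For each summand $x_ix_j$ add a rule $a_i,a'_j\Longrightarrow l_e$. For each summand $1$ put a copy of $l_e$ in the goal. Treat the right side in the same way, using $r_e$. The goal also contains $g_1,\dots,g_m$ and $v$ copies of each of $a_0$ and $a'_0$.

No computation fails. A final configuration contains no $g_i$, $l_e$ or $r_e$; let $x_i$ be the number of its atoms $a_i$, which is also the number of its atoms $a'_i$. These atoms are never removed, and every propagation instance has fired exactly once. So the numbers of atoms $l_e$ and $r_e$ ever produced, apart from the two trivial loops, are the values of the two sides of $e$. They have been cancelled in pairs, hence $e$ holds. Conversely, given a solution, we generate the atoms $a_i,a'_i$, remove the $g_i$, fire all propagation instances and cancel all pairs. This reaches a final configuration.
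\end{proof}

A \emph{termination preserving encoding} is a computable map from Turing machines with inputs to pairs $(P,G)$ such that the machine halts iff $G$ has no infinite computation. For a \emph{weak} termination preserving encoding one requires instead that the machine halts iff $G$ has a terminating computation. The last two theorems give the following result, whose second assertion is the conjecture of \citet[Section~3]{GMMS10}.

\begin{corollary}
Range-restricted CHR($C$) admits no termination preserving encoding of Turing machines under either semantics. Under $\omega_o$ it admits no weak one either. Under $\omega_t$ it admits a weak one.
\end{corollary}

\section{Single-headed CHR($C$)}\label{sec:sh}

Single-headed rules can create new variables, so the nets of the previous section are not available. We use instead the fact that an atom and its descendants interact with the rest of a computation only through the arguments of that atom. This fact also underlies the pumping argument of \citet{GMMS10}. We turn it into an exact description of all finite computations.

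We begin with four simplifications.
\begin{enumerate}
\item We work under $\omega_t$. Under $\omega_o$, a rule $h\Longrightarrow g\mid K$ can be replaced by $h\Longleftrightarrow g\mid K,h$. This only inserts Introduce steps in the computations, and leaves a program on which the two semantics agree.
\item We add a rule $\start\Longleftrightarrow G$, with $\start$ a new predicate of arity zero, and take $\start$ as the goal.
\item When an Apply step creates an atom $q(\bar t)$, we let it create $q(\bar y)$ instead, where $\bar y$ are fresh distinct variables, and conjoin $\bar y=\bar t$ to $B$ in the same step. This affects no guard.
\item We allow steps to continue after $B$ has become $\false$. Cutting such a sequence at the first failure gives a terminating computation.
\end{enumerate}

\subsection{Some preparatory results}

All constraints below use only the constants of $P$ and $G$, or are $\false$. We write $B|\bar x$ for the projection of $B$ on $\bar x$, obtained by existentially quantifying the other variables. It is again a built-in constraint, computable in polynomial time.

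\begin{definition}[Run and trace]
A \emph{run} of a predicate $p$ is a finite sequence of steps from the initial configuration with goal $p(\bar x)$, where $\bar x$ are distinct variables. Besides the usual steps it may contain \emph{inputs}. An input conjoins to $B$ a constraint on $\bar x$ which $B$ does not entail.

The \emph{trace} of the run has one entry for each step which changes $B|\bar x$. If $c$ is the new value, the entry is $(\inp,c)$ for an input and $(\outp,c)$ for any other step. The run is \emph{quiescent} if at its end the goal is empty and no Apply step is possible. Its \emph{tree} has root $p(\bar x)$, and the children of an atom are the atoms created by applying rules to it.
\end{definition}

The constraints in a trace form a strictly increasing chain above $\true$. From now on we use the word trace for any such chain with labels $\inp$ and $\outp$.

\begin{lemma}\label{lem:count}
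On a tuple of at most $w$ variables, a trace has at most $w+1$ entries, and the number of traces is at most
\[
N=3\,\bigl(3w(u+w)\bigr)^w .
\]
\end{lemma}

\begin{proof}
A satisfiable constraint is a partition of the variables and constants with at most one constant in each class. A maximal chain starts from $\true$, repeatedly merges a class without a constant into another class, and ends with $\false$. There are at most $w$ merges, each determined by one of at most $w(u+w)$ equations. A trace is obtained from a maximal chain by marking each element other than $\true$ as $\inp$, $\outp$ or omitted.
\end{proof}

Next we let a trace stand in for an atom and all its descendants.

\begin{definition}[Stub]
Let $s=(d_1,c_1)\cdots(d_m,c_m)$ be a trace on $\bar y$, and let $c_0=\true$. In a \emph{run with stubs}, a newly created atom $q(\bar y)$ may be replaced by a \emph{stub for $(q,s)$}. The equations $\bar y=\bar t$ are still added. The stub must perform $m$ steps, in order, interleaved with the other steps of the run. If $d_i=\outp$, its $i$-th step conjoins $c_i$ to $B$. If $d_i=\inp$, that step requires $B\models c_i$ and changes nothing. At the end of the run we require $B|\bar y=c_m$.
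\end{definition}

The steps of a stub are not inputs of the enclosing run, and stubs are ignored in the definition of quiescence. The last requirement is needed because an atom which is stuck may cease to be so when more is known about its arguments.

\begin{lemma}[Replacement]\label{lem:replace}
Let $\rho$ be a run of $p$ with trace $s$, possibly with stubs.
\begin{enumerate}
\item[(a)] Let $a=q(\bar y)$ be an atom created in $\rho$, with no stubs among its descendants. There is a run $\delta$ of $q$ without stubs whose tree is the subtree of $a$. Replacing that subtree by a stub for $q$ and the trace of $\delta$ gives a run $\rho'$ with trace $s$. If $\rho$ is quiescent, so are $\delta$ and $\rho'$.
\item[(b)] Suppose that $\rho$ has a stub for $(q,s')$, and let $\delta$ be a run of $q$ without stubs and with trace $s'$. Replacing the stub by the tree of $\delta$ gives a run $\rho'$ with trace $s$. If $\rho$ and $\delta$ are quiescent, so is $\rho'$.
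\end{enumerate}
\end{lemma}

\begin{proof}
In a run which contains $a=q(\bar y)$, call a step \emph{inner} if it introduces or applies a rule to $a$ or a descendant of $a$, or solves an equation produced by such an application. Call the other steps \emph{outer}. After the creation of $a$ the store is $E\wedge D$, where $E$ was added by outer steps and $D$ by inner steps. The two parts share no variables except $\bar y$. So the projections of the store on the outer variables, on the inner variables (both including $\bar y$), and on $\bar y$ are respectively
\begin{equation}\label{eq:proj}
E\wedge(D|\bar y),\qquad (E|\bar y)\wedge D,\qquad (E|\bar y)\wedge(D|\bar y).
\end{equation}

(a) Follow $\rho$ and watch the third constraint in \eqref{eq:proj}, taken to be $\true$ before $a$ is created. Copy the inner steps to $\delta$ and the outer steps to $\rho'$. If an outer step, including the creation of $a$, changes the watched constraint to $c$, give $\delta$ the input $c$ and let the stub perform $(\inp,c)$. If an inner step changes it to $c$, let the stub perform $(\outp,c)$.

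The first constraint in \eqref{eq:proj} is the conjunction of $E$ with the watched constraint, and the second is the conjunction of $D$ with it. By induction on the steps, they are therefore the stores of $\rho'$ and $\delta$. So all guards, and all conditions on inputs and on other stubs, have the same truth values as in $\rho$. The new stub follows the trace of $\delta$ and meets its requirements. The projection on the arguments of $p$ changes as in $\rho$, and by an input exactly when it does so in $\rho$. The assertions follow.

(b) Rename $\delta$ so that its root is $q(\bar y)$ and its other variables are fresh. Write $\delta=\delta_0e_1\delta_1\cdots e_m\delta_m$, where the $e_i$ are the steps recorded in $s'$. To build $\rho'$, perform $\delta_0$ just after the creation of $q(\bar y)$, and perform $e_i\delta_i$ in place of the $i$-th step of the stub. Omit $e_i$ if it is an input.

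At any point, let $B$ be the store of $\rho$, let $I$ be the conjunction of the inputs of $\delta$ passed so far, and let $c$ be the constraint of the last step of the stub, or $\true$ if there is none. The store of $\delta$ is $I\wedge D$. By the definitions of traces and stubs,
\begin{equation}\label{eq:inv}
I\wedge(D|\bar y)=c\qquad\text{and}\qquad B\models c .
\end{equation}
We claim that $B=E\wedge(D|\bar y)$. This holds initially and is preserved by outer steps. Consider a step of $\delta$ which changes $I,D,c,B$ into $I',D',c',B'$. In all cases $B'=B\wedge c'$. Moreover $B\models I'$: for an input we have $B\models c'\models I'$, and for any other step $I'=I$. Since $D'\models D$, we obtain
\[
E\wedge(D'|\bar y)=B\wedge(D'|\bar y)=B\wedge I'\wedge(D'|\bar y)=B\wedge c'=B',
\]
which proves the claim.

By the claim and \eqref{eq:proj}, the outer steps see the same store as in $\rho$, and the trace is $s$. By \eqref{eq:inv} we have $E\wedge D\models I\wedge D$, so the guards of the inner steps hold. Thus $\rho'$ is a run. At the end $B|\bar y=c$, so the projection of the last store of $\rho'$ on the inner variables is
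\[
(E|\bar y)\wedge D=(B|\bar y)\wedge D=c\wedge D=I\wedge D .
\]
This is the last store of $\delta$. Each atom also has the same history as in $\rho$ or $\delta$. Since rules are single-headed, quiescence is preserved.
\end{proof}

\begin{definition}[Grammars of a program]
A run is \emph{local} if every atom created in it is replaced by a stub. The grammar $\Gamma$ has a nonterminal $(p,s)$ for each predicate $p$ and each trace $s$ on its arguments. It has the production
\[
(p,s)\to(q_1,s_1)\cdots(q_k,s_k)\qquad(k\geq0)
\]
if $p$ has a local run with trace $s$ whose stubs are for $(q_1,s_1),\dots,(q_k,s_k)$. The grammar $\Gamma_q$ is defined in the same way from the quiescent local runs. A \emph{derivation tree} is a finite tree in which every node, including each leaf, is expanded by a production.
\end{definition}

\begin{example}
With the single rule {\tt p(0,Y) <=> Y = 0}, the atom $p(X,Y)$ has a quiescent run with trace $s=(\inp,X=0)(\outp,X=0\wedge Y=0)$. For the goal $A=0,\,p(A,B),\,p(B,C)$, the grammar $\Gamma_q$ contains $(\start,\varepsilon)\to(p,s)(p,s)$. For the goal $p(A,B),\,p(B,A)$ it does not, since each stub would wait for the other. The order of the entries thus excludes circular justifications.
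\end{example}

\begin{lemma}\label{lem:grammar}
Label trees by predicates only. The trees of the runs of $p$ without stubs and with trace $s$ are exactly the derivation trees of $(p,s)$ in $\Gamma$. The same holds for quiescent runs and $\Gamma_q$. Local runs have size polynomial in $n$ and can be checked in polynomial time.
\end{lemma}

\begin{proof}
Use induction on the height of the tree. Given a run, apply Lemma~\ref{lem:replace}(a) to each child of the root. This yields a local run and a run for each child. Given a derivation tree, take a local run for the production at the root and apply Lemma~\ref{lem:replace}(b) to each of its stubs.

In a local run, rules are applied only to the root. Because of the history, each rule is applied at most once. Hence there are $O(n)$ variables, ordinary steps and stubs. By Lemma~\ref{lem:count} there are at most $w+1$ inputs and at most $w+1$ steps for each stub.
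\end{proof}

\subsection{Complexity of termination}

We can now prove the main result.

\begin{theorem}[Complexity of termination]\label{thm:main}
Under both $\omega_o$ and $\omega_t$, \Term{} and \Div{} are EXPTIME-complete for CHR$_1$($C$). For each fixed $w\geq3$ they are NP-complete.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} A run of $\start$ with trace $\varepsilon$ has no input and does not fail. A run with trace $(\outp,\false)$ has no input and fails. By Lemma~\ref{lem:grammar}:
\begin{enumerate}
\item[(i)] $G$ has a terminating computation iff $(\start,\varepsilon)$ has a derivation tree in $\Gamma_q$, or $(\start,(\outp,\false))$ has one in $\Gamma$.
\end{enumerate}
The transition system is finitely branching up to the choice of fresh names. By K\"onig's lemma, there is an infinite computation iff there are arbitrarily long finite ones without failure. Each step creates $O(n)$ atoms, and each atom accounts for $O(n)$ steps: its introduction, the rules applied to it and the equations in their bodies. Hence:
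\begin{enumerate}
\item[(ii)] $G$ has an infinite computation iff $(\start,\varepsilon)$ has arbitrarily large derivation trees in $\Gamma$.
\end{enumerate}
Both conditions can be tested in time polynomial in the size of the grammar. For (i), compute the \emph{productive} nonterminals, those which have a derivation tree, as a least fixed point. For (ii), keep the productions all of whose symbols are productive, and test whether a cycle is reachable from $(\start,\varepsilon)$. The grammars can be constructed in time $2^{n^{O(1)}}$ by enumerating local runs. So both problems are in EXPTIME.

For fixed $w$ there are polynomially many nonterminals, by Lemma~\ref{lem:count}. If (i) or (ii) holds, it is witnessed by one production for each productive nonterminal together with, for (ii), those along a simple path and a simple cycle. We can guess these productions with their local runs. So both problems are in NP.

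\emph{Lower bounds.} EXPTIME equals alternating polynomial space \citep{CKS81}. Take an alternating machine which uses $m$ cells on the given input. We may assume that all its paths halt and that each non-halting configuration has two successors. The atom $c_{q,i}(X_1,\dots,X_m,R)$ represents the configuration with state $q$, head position $i$ and tape $\bar X$; the variable $R$ is for its result. For each non-halting $q$, each $i$ and each symbol $a$ take the rule
\[
c_{q,i}(\bar X,R)\Longleftrightarrow X_i=a\mid c_{q',i'}(\bar X',R'),\ c_{q'',i''}(\bar X'',R''),\ \mathit{op}(R',R'',R).
\]
The first two atoms in the body describe the successors, so $\bar X'$ and $\bar X''$ are $\bar X$ with a constant in position $i$. The predicate $\mathit{op}$ is {\tt and} if $q$ is universal and {\tt or} otherwise. Add $c_{q,i}(\bar X,R)\Longleftrightarrow R=1$ for accepting $q$, and the rules
\begin{verbatim}
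      and(1,1,R) <=> R = 1        or(1,Y,R) <=> R = 1
      test(1)    <=> test(1)      or(Y,1,R) <=> R = 1
\end{verbatim}
The goal consists of the initial configuration, with result $R$, and ${\tt test}(R)$.

No computation fails, and only finitely many steps can concern anything other than {\tt test}. By induction on the computation tree of the machine, the result of a configuration is bound to $1$ only if that configuration accepts. If it accepts, the result is so bound once those steps are exhausted. Thus, if the machine accepts, there is an infinite computation and no terminating one. If it rejects, all computations terminate. Since EXPTIME is closed under complement, both problems are EXPTIME-hard.

For $w=3$ we reduce from satisfiability of NAND circuits. Take the rules {\tt v(X) <=> X = 0} and {\tt v(X) <=> X = 1}, and four rules for {\tt nand(X,Y,Z)} which bind {\tt Z} once {\tt X} and {\tt Y} have Boolean values. The goal has an atom {\tt v} for each input, an atom {\tt nand} for each gate, and ${\tt test}(R)$ for the output $R$. No computation fails. With the rule {\tt test(1) <=> test(1)}, there is an infinite computation iff the circuit is satisfiable. With the rules {\tt test(1) <=> true} and {\tt test(R) <=> test(R)} instead, there is a terminating computation iff it is satisfiable.

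None of these programs has propagation rules, so the lower bounds hold for both semantics.
\end{proof}

Finally we return to the bound $L$. The \emph{forest} of a computation, as defined by \citet{GMMS10}, is our tree without the root $\start$, with one difference: each application of a propagation rule to an atom gives it one more child, a copy of the atom, to which later rules are applied. A forest is \emph{$m$-repetitive} if $m$ is the largest number of nodes on one path whose atoms are variants of each other.

\begin{theorem}[Optimal bound on repetitions]\label{thm:rep}
If $G$ has a terminating computation in a CHR$_1$($C$) program, then it has one whose forest is $m$-repetitive with $m\leq N=3(3w(u+w))^w$ under $\omega_o$, and with $m\leq(r+1)N$ under $\omega_t$.

Conversely, let $u\geq2$ and $0\leq j<w$. There are a single-headed program without propagation rules and a goal, with $u$ constants and arity $w$, which have terminating computations, all of them with $m\geq(u+j)^{w-j}$.
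\end{theorem}

\begin{proof}
Take a smallest derivation tree witnessing condition (i) above. No nonterminal occurs twice on a path, so no predicate occurs more than $N$ times on a path. Lemma~\ref{lem:grammar} gives a run with this tree, which we cut at its first failure, if any. Under $\omega_t$ each atom gives at most $r+1$ nodes of the forest. Under $\omega_o$, our first simplification has already turned the copies into atoms. The upper bounds follow.

For the converse, let $A$ consist of $u$ constants and the variables $\bar Z=Z_1,\dots,Z_j$. List the tuples in $A^{w-j}$ as $\bar a_1,\dots,\bar a_k$, where $k=(u+j)^{w-j}$. Take the goal $\bar X=\bar a_1,\ p(\bar Z,\bar X)$ and, for $1\leq i<k$, the rules
\[
p(\bar Z,\bar X)\Longleftrightarrow\bar X=\bar a_i\mid \bar Z'=\bar Z,\ \bar X'=\bar a_{i+1},\ p(\bar Z',\bar X').
\]
The store never equates two elements of $A$. So no computation fails, and the $i$-th atom can fire only the $i$-th rule. For $i<k$ that rule is enabled once the pending equations are solved. Hence terminating computations exist, and each has a path of $k$ atoms. These atoms are all variants, since their arguments are distinct variables.
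\end{proof}

Taking $j=\lfloor w/2\rfloor$ and $j=0$ we obtain the following.

\begin{corollary}
For $u\geq2$, the best bound in terms of $u$ and $w$ which can replace $L$ is $(u+w)^{\Theta(w)}$. For each fixed $w$ it is $\Theta(u^w)$.
\end{corollary}

\section{Conclusions}

We have classified \Term{} and \Div{} for the two fragments of CHR($C$) under the abstract and the theoretical semantics. The results also give a precise form to the suggestion of \citet{GMMS10} that the range-restricted fragment is the more expressive one. No polynomial-time translation of it into CHR$_1$($C$) preserves the answer to \Div{}. No primitive recursive translation preserves the answer to \Term{} under $\omega_o$, and no computable one does so under $\omega_t$. Our proofs use the freedom to delay Solve and Introduce steps, so they do not cover the refined semantics of \citet{DSGH04} or fair computations.

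Several ingredients come from earlier work. Our traces are a variant of the reactive sequences of \citet{GMMS10}, which go back to models of concurrent constraint programming \citep{BP91}. What we add is the replacement lemma in both directions, and the resulting grammar with productions of polynomial size. The EXPTIME lower bound is in the style of the classical one for Datalog \citep[see][]{DEGV01}.

\citet{Bet07} translated ground range-restricted CHR without unification into Petri nets. The net $\mathcal N_o$ adds the built-in store to such a translation, and the first half of Theorem~\ref{thm:rrterm} then rests on known results about reachability. Hilbert's tenth problem was used by Rabin and by \citet{Hac76} to prove other problems on Petri nets undecidable. Nets with polynomial arc weights were studied, with regard to decidability, by \citet{DFS98}. Rackoff's method was extended to strongly increasing affine nets by \citet{BFP12}, and to nets which can produce arbitrarily many tokens in one step by \citet{GHPR13}. Lemma~\ref{lem:lasso} is a further extension of this kind, to the polynomials which count propagation instances.

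Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
\emph{Fragment} & \emph{Semantics} & \Term & \Div\\
\hline
single-headed & $\omega_o$, $\omega_t$ & EXPTIME$^\dagger$ & EXPTIME\\
single-headed, fixed $w\geq3$ & $\omega_o$, $\omega_t$ & NP$^\dagger$ & NP\\
\hline
range-restricted & $\omega_o$ & Ackermann & 2EXPSPACE$^\dagger$\\
range-restricted & $\omega_t$ & $\Sigma^0_1$ & 2EXPSPACE\\
range-restricted, fixed arity & $\omega_o$ & Ackermann & EXPSPACE$^\dagger$\\
range-restricted, fixed arity & $\omega_t$ & $\Sigma^0_1$ & EXPSPACE
\end{tabular}
\caption{Each problem is complete for the class shown. A dagger marks the cases proved decidable by \citet{GMMS10}.}
\label{tab}
\end{table}

\end{document}
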